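\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\kk}{\mathbb{K}}
\newcommand{\af}{\mathbb{A}}
\newcommand{\gm}{\mathbb{G}_m}
\newcommand{\ga}{\mathbb{G}_a}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\git}{/\!\!/}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\ord}{\operatorname{ord}}

\newtheorem{introthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
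\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\numberwithin{equation}{section}

\begin{document}

\title{Quasi-torsors over klt varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Braun and Moraga proved that klt type singularities ascend along $G$-quasi-torsors when the identity component of $G$ is a torus, and asked about the other reductive groups. We settle the problem for all linear algebraic groups and all bases: every $G$-quasi-torsor over a klt type variety $X$ is of klt type if and only if $G^\circ$ is a torus or $\dim X\leq 2$. For each non-abelian connected reductive group, we find a counterexample with a fixed point over a toric threefold. In the positive direction, we show that each component of the non-klt locus of a quasi-torsor over a klt pair has a general stabilizer whose identity component is unipotent and non-trivial. Consequently, for $G$ reductive, the quasi-torsor is klt as soon as it is klt outside a subset of dimension less than that of a Borel subgroup. This bound is optimal whenever $G^\circ$ is not a torus.
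\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A common way to study a klt singularity is to replace it with a cover that is a principal bundle in codimension one. Index one covers are of this form, and so are the spectra of Cox rings. Their usefulness rests on the fact that they are again of klt type~\cite{KM98,GOST15,BM21}. In the opposite direction, the klt type property descends along quotients by arbitrary reductive groups~\cite{BGLM24}. The purpose of this article is to determine for which groups it ascends, and to describe what happens when it does not.

\subsection{Quasi-torsors of klt varieties}
Let $G$ be a linear algebraic group over an algebraically closed field $\kk$ of characteristic zero. A \emph{$G$-quasi-torsor} is an affine morphism $Y\to X$ of normal schemes that is a $G$-torsor after removing subsets of codimension at least two from both sides (Definition~\ref{def:qt}). Hashimoto studied such morphisms under the name of almost principal fiber bundles~\cite{Has15}.

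Braun and Moraga proved that a $G$-quasi-torsor over a klt type singularity is of klt type if the identity component $G^\circ$ is a torus~\cite[Theorem 2]{BM24}. They asked whether this holds for every reductive group, and predicted that it fails for unipotent groups~\cite[Question 7.8]{BM24}. Our first theorem decides the matter for each group and each base.

\begin{introthm}\label{thm:class}
Let $X$ be a quasi-projective variety of klt type and let $G$ be a linear algebraic group. The following are equivalent:
\begin{enumerate}
\item every $G$-quasi-torsor over $X$ is of klt type,
\item every $G$-quasi-torsor over $X$ is of lc type,
\item $G^\circ$ is a torus or $\dim X\leq 2$.
\end{enumerate}
If $(3)$ fails, then for each point $x\in X$ there is a $G$-quasi-torsor over $X$ that is not of lc type at some point over $x$.
\end{introthm}

The basic counterexample is the sixfold
\begin{equation}\label{eq:basic}
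\{(u,v,z)\in\af^3\times\af^3\times\af^3 \mid u\times v=(z_1^4,z_2^4,z_3^4)\}\longrightarrow \af^3,
\end{equation}
where $\SL_2$ acts on the matrix with rows $u$ and $v$. It is a base change of a smooth quasi-torsor due to Totaro~\cite[Example 7.5]{BM24}. In Example~\ref{ex:basic}, we check by hand that it is not log canonical.

\subsection{Covers with a fixed point}
The local covers of~\cite{BM24} are irreducible, have a $G$-fixed point, and satisfy a condition on invertible functions. These requirements cannot be imposed in Theorem~\ref{thm:class}. For instance, no $\GL_2$-quasi-torsor over a smooth germ has a fixed point. However, they do not save the statement for any reductive group. We call a $G$-quasi-torsor \emph{conical} if $Y$ is an affine variety whose coordinate ring has a $G$-stable grading by non-negative integers with $\oo(Y)_0=\kk$. Then $G$ fixes the vertex and all units are constant.

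\begin{introthm}\label{thm:fixed}
Let $G$ be a reductive group such that $G^\circ$ is not a torus. There is a conical $G$-quasi-torsor $Y\to X$ such that $X$ is of klt type and $Y$ is not of lc type at its vertex. Moreover:
\begin{enumerate}
\item if $G$ is connected, we may take $X$ to be a Gorenstein toric threefold, and
\item if $G$ is connected and semisimple of rank $r$, we may instead take $X=\af^{3r}$.
\end{enumerate}
\end{introthm}

By Theorem~\ref{thm:class}, the dimension in (1) is the smallest possible. The closest earlier statement is~\cite[Theorem 1]{BM24}, on a five-dimensional $\PGL_3$-cover of a toric threefold. For dimension reasons, such a cover is not a quasi-torsor.

\subsection{The non-klt locus}
In spite of these examples, the theorem of Braun and Moraga has an extension to all groups. A log pair $(X,\Delta)$ pulls back to a log pair $(Y,\Delta_Y)$ on any quasi-torsor. The next theorem shows that only unipotent stabilizers can prevent this pair from being klt.

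\begin{introthm}\label{thm:locus}
Let $(X,\Delta)$ be a klt pair, $G$ a linear algebraic group, and $Y\to X$ a $G$-quasi-torsor. Let $Z$ be an irreducible component of the non-klt locus of $(Y,\Delta_Y)$. Then, for general $z\in Z$, the group $G_z^\circ$ is unipotent and non-trivial. In particular, if $G$ is reductive with Borel subgroup $B$, then
\[
\dim Z\geq \dim B=\tfrac12(\dim G+\operatorname{rank}G).
\]
The same holds with lc in place of klt.
\end{introthm}

If $G^\circ$ is a torus, then no such $Z$ exists. This recovers~\cite[Theorem 2]{BM24} without using Cox rings. For $G$ reductive and $X$ klt, we obtain that $Y$ is klt whenever its singular locus has dimension less than $\dim B$. Hence, over a klt base, the question of Braun and Moraga has a positive answer for covers with isolated singularities. The latter is false if $X$ is only of klt type (Example~\ref{ex:isolated}). Theorem~\ref{thm:locus} is close in spirit to work of Flenner and Zaidenberg~\cite{FZ03}, in which group actions force isolated singularities to be rational.

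The bound cannot be improved for any reductive group for which the problem arises.

\begin{introthm}\label{thm:sharp}
Let $G$ be a reductive group such that $G^\circ$ is not a torus. There is a $G$-quasi-torsor $Y\to X$ such that $X$ is klt, $K_X\sim 0$, and the non-klt locus of $Y$ has dimension exactly $\dim B$.
\end{introthm}

\subsection{Purity and base change}
The counterexamples in Theorems~\ref{thm:class} and~\ref{thm:fixed} come from a general principle. Over a smooth base, any failure to be a torsor produces non-lc singularities once we extract roots of the coordinates.

\begin{introthm}\label{thm:basechange}
Let $X$ be a smooth variety with an \'etale morphism $(z_1,\dots,z_n)\colon X\to\af^n$ that maps $x$ to the origin. Let $X_d\to X$ be the cover obtained by adjoining $d$-th roots of $z_1,\dots,z_n$. Let $G$ be a linear algebraic group and $Y\to X$ a $G$-quasi-torsor whose image contains $x$. Then, exactly one of the following holds:
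\begin{enumerate}
\item $Y\to X$ is a torsor over a neighborhood of $x$, or
\item for every $d>n$, the normalization of $Y\times_X X_d$ is not log canonical at any point over $x$.
\end{enumerate}
\end{introthm}

\section{Preliminaries}

This section fixes the notation and collects the tools used later. Varieties are irreducible, and points are closed unless we say otherwise. An open subset is \emph{big} if it is dense and its complement has codimension at least two. A non-empty open subset $V$ of a normal affine variety $A$ is big if and only if $\oo(V)=\oo(A)$. The trivial group counts as a torus. We often use that a quasi-finite dominant morphism from a variety to a normal variety is universally open~\cite[14.4.4]{EGA}.

\subsection{Singularities of the MMP}
A \emph{log pair} $(X,\Delta)$ is a normal variety with an effective $\qq$-divisor such that $K_X+\Delta$ is $\qq$-Cartier. We write $a_E(X,\Delta)$ for the log discrepancy of a prime divisor $E$ over $X$. For a divisorial valuation $v=c\ord_E$ with $c\in\qq_{>0}$, we set $a_v=c\,a_E$. For the trivial valuation, we set $a_v=0$. The \emph{non-klt locus} (resp.\ \emph{non-lc locus}) is the union of the centers of the divisors with $a_E\leq 0$ (resp.\ $a_E<0$). These notions also make sense if $\Delta$ is not effective.

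A variety is of \emph{klt type} (resp.\ \emph{lc type}) if it underlies a klt (resp.\ lc) log pair. It is of lc type at a point if some neighborhood of the point is. For disjoint unions of varieties, all of this is understood componentwise.

Let $h\colon S\to X$ be a dominant generically finite morphism of normal varieties, and write $K_S+\Delta_S=h^*(K_X+\Delta)$. For each divisorial valuation $v$ centered on $S$, we have
\begin{equation}\label{eq:ram}
a_v(S,\Delta_S)=a_{v|_{\kk(X)}}(X,\Delta),
\end{equation}
see the proof of~\cite[Proposition 5.20]{KM98}.

\begin{lemma}\label{lem:finite}
Assume that $h$ is finite and surjective.
\begin{enumerate}
\item The non-klt locus of $(S,\Delta_S)$ is the preimage of that of $(X,\Delta)$, and likewise for the non-lc locus.
\item If $K_X$ is $\qq$-Cartier and $X$ is not lc at $h(s)$, then $S$ is not of lc type at $s$.
\end{enumerate}
\end{lemma}

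\begin{proof}
Let $S'\subset S$ be open. Let $E$ be a prime divisor on a normal birational model $\widetilde X\to X$ whose center meets the open set $h(S')$. Since $h$ is universally open, the normalization of $S'\times_X\widetilde X$ is birational to $S'$, and it contains a prime divisor dominating $E$. Now (1) follows from~\eqref{eq:ram}.

For (2), let $R\geq 0$ be the ramification divisor. If $(S,\Gamma)$ is an lc pair near $s$, then $\Gamma+R$ is effective and $\qq$-Cartier there. So $(S,-R)$ has non-negative log discrepancies near $s$, which contradicts (1).
\end{proof}

The following is a variant of~\cite[Theorem 18.22]{Kol92}.

\begin{lemma}\label{lem:codim}
Let $Y$ be a normal variety with $K_Y$ Cartier. Let $F\subset Y$ be a subvariety of codimension $c\geq1$ with ideal $I_F$. There is a prime divisor $E$ over $Y$ with center $F$ such that $a_E(Y)\leq c\ord_E(I_F)$.
\end{lemma}

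\begin{proof}
Choose $h_1,\dots,h_c$ generating a reduction of the maximal ideal of $\oo_{Y,F}$. Choose $h_{c+1},\dots,h_N$ lifting a transcendence basis of $\kk(F)$. Let $L\subset\af^N$ be the subspace where the first $c$ coordinates vanish. After shrinking $Y$ around the generic point of $F$, we obtain a quasi-finite dominant morphism $h\colon Y\to\af^N$ with $h^{-1}(L)=F$ as sets.

The normalized blow-up of $(h_1,\dots,h_c)$ is quasi-finite over the blow-up of $L$. So it contains a prime divisor $E$ dominating the exceptional divisor over $L$. The center of $E$ is $F$, and its ramification index is $\min_{i\leq c}\ord_E(h_i)=\ord_E(I_F)$. If $R$ is the ramification divisor of $h$, then~\eqref{eq:ram} gives $a_E(Y)\leq a_E(Y,-R)=c\ord_E(I_F)$.
\end{proof}

\subsection{$G$-quasi-torsors}

\begin{definition}\label{def:qt}
Let $X$ be a normal variety and $G$ a linear algebraic group. A \emph{$G$-quasi-torsor} over $X$ is a normal $G$-scheme $Y$ of finite type with an invariant affine morphism $\pi\colon Y\to X$, subject to the following condition. There is a big open subset $U\subset X$ such that $P:=\pi^{-1}(U)$ is big in $Y$ and $P\to U$ is a $G$-torsor.
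\end{definition}

We keep the notation $P\to U$ throughout. The quasi-torsors of~\cite[Definition 2.7]{BM24} satisfy this definition. Conversely, a conical quasi-torsor under a reductive group satisfies~\cite[Definitions 2.6 and 2.7]{BM24}.

The scheme $Y$ has pure dimension $\dim X+\dim G$, and it is irreducible if $G$ is connected. If $X$ is affine, then $\oo(Y)=\oo(P)$. In this case $\oo(Y)^G=\oo(X)$, and $Y\simeq G\times X$ whenever $P$ is trivial. The morphism $\pi$ is surjective if $G$ is reductive, but not in general.

Given a log pair $(X,\Delta)$, let $\Delta_Y$ be the closure of the pull-back of $\Delta$ to $P$. The Lie algebra $\mathfrak g$ trivializes the relative tangent bundle of $P\to U$. Hence
\[
K_Y+\Delta_Y=\pi^*(K_X+\Delta),
\]
and $(Y,\Delta_Y)$ is a log pair. If $(X,\Delta)$ is klt or lc, then so is $(Y,\Delta_Y)$ along $P$.

\begin{lemma}\label{lem:criterion}
Let a reductive group $H$ act on a normal affine variety $A$. Assume that all points of some big open subset have closed orbit and trivial stabilizer. Then $A\to A\git H$ is an $H$-quasi-torsor.
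\end{lemma}

\begin{proof}
By Luna's slice theorem~\cite{Lun73}, the set $P$ of all such points is the preimage of an open subset $U\subset A\git H$, and $P\to U$ is a torsor. Since $\oo(U)=\oo(P)^H=\oo(A)^H$, the subset $U$ is big.
\end{proof}

\begin{lemma}\label{lem:operations}
Let $\pi\colon Y\to X$ be a $G$-quasi-torsor.
\begin{enumerate}
\item Let $Y$ be irreducible and let $H\leqslant G$ be a normal reductive subgroup. Then $Y\to Y\git H$ and $Y\git H\to X$ are quasi-torsors under $H$ and $G/H$, respectively.
\item Let $X'\to X$ be a quasi-finite dominant morphism from a normal variety. Then the normalization of $(Y\times_XX')_{\rm red}$ is a $G$-quasi-torsor over $X'$. We call it the \emph{normalized pull-back}.
\item Let $G\leqslant G'$ be a closed subgroup with $G'/G$ affine. Then $G'\times^GY\to X$ is a $G'$-quasi-torsor. Given a log pair $(X,\Delta)$, its non-klt and non-lc loci are induced from those of $(Y,\Delta_Y)$.
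\item Assume that the action on $Y$ extends to a group $G'$ containing $G$ as a normal subgroup. If $X\to X'$ is a quasi-torsor for the induced action of $G'/G$, then $Y\to X'$ is a $G'$-quasi-torsor.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), (2), and (3), we may assume that $X$ is affine. For (1), the preimage of $U$ in $Y\git H$ is $P/H$. It is big because $\oo(P/H)=\oo(Y)^H$.

For (2), universal openness implies that each component of $Y\times_XX'$ is quasi-finite and dominant over a component of $Y$. So the torsor $P\times_XX'$ is big in the normalization.

For (3), the scheme $G'\times^GY$ is affine over $G'/G$ by descent, hence affine. It is an \'etale locally trivial bundle with fiber $Y$ over the smooth scheme $G'/G$. This gives the remaining claims.

For (4), take $U$ maximal, so that it is $G'/G$-stable. Then $U$ contains the preimage of a big open subset $U'\subset X'$ over which $X\to X'$ is a torsor, and we may choose $U'$ so that this preimage is big. As $P\to U$ is flat, the preimage of $U'$ in $Y$ is big. It is a $G'$-torsor over $U'$.
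\end{proof}

\subsection{Slices and twists}
We need an elementary slice that exists at every point, whether or not its orbit is closed.

\begin{lemma}\label{lem:slice}
Let $(X,\Delta)$ be a log pair and $Y\to X$ a $G$-quasi-torsor. Let $y\in Y$ and let $T\leqslant G_y$ be a torus. There is a $T$-stable, normal, affine, locally closed subvariety $S\subset Y$ through $y$ such that
\[
T_yY=T_y(Gy)\oplus T_yS
\]
and the action morphism $G\times S\to Y$ is smooth.
\end{lemma}

\begin{proof}
We may assume that $Y$ is a closed subscheme of a $G$-module $M$. Let $M'$ be a $T$-stable complement of $\mathfrak g\cdot y$ in $M$, and set $S=Y\cap(y+M')$. The morphism $G\times(y+M')\to M$ is smooth at $(1,y)$. So is its base change $G\times S\to Y$. The smooth locus has the form $G\times S'$ with $S'$ open and $T$-stable. Every $T$-stable neighborhood of the fixed point $y$ contains an affine one, given by the non-vanishing of an invariant function. We pass to the connected component of $y$ in such a neighborhood.
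\end{proof}

We call $S$ a \emph{slice} at $y$. By smoothness, $S\cap P$ is big in $S$ and $S$ dominates $X$. The pull-back of $\Delta_Y$ has the form $G\times\Delta_S$, where $(S,\Delta_S)$ is a $T$-invariant log pair. The non-klt and non-lc loci of this pair are the intersections of $S$ with those of $(Y,\Delta_Y)$.

Twists of valuations by a torus are a standard tool in K-stability; see~\cite[Proposition 3.8]{Li22}. We prove the local form that we need.

\begin{lemma}\label{lem:twist}
Let $\gm$ act non-trivially on an affine log pair $(S,\Delta_S)$. Assume that, for some $\ell>0$, the sheaf $\oo_S(\ell(K_S+\Delta_S))$ is generated by a homogeneous $\ell$-canonical form $\sigma$ of degree $\ell\delta$. Let $v$ be an invariant divisorial valuation and $s\in\qq$. Then, there is an invariant valuation $v_s$, divisorial or trivial, such that $v_s(f)=v(f)+s\deg f$ for homogeneous $f$, and
\[
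a_{v_s}(S,\Delta_S)=a_v(S,\Delta_S)+s\delta
\]
whenever both valuations are centered on $S$.
\end{lemma}

\begin{proof}
Write $\kk(S)=K(t)$, where $K$ is the field of invariants and $t$ is homogeneous of minimal positive degree. Invariance gives $v(\sum\phi_jt^j)=\min_j(v(\phi_j)+jv(t))$ for $\phi_j\in K$. We define $v_s$ by the same formula, with $v(t)$ replaced by $v(t)+s\deg t$.

The restriction $v|_K$ is either trivial or equal to $c\ord_F$ for a prime divisor $F$ on a smooth model $Q$ of $K$. In the first case, set $c=0$ and $F=\emptyset$. Each $v_s$ is a monomial valuation with rational weights for the divisor $F\times\pp^1+Q\times\{0,\infty\}$ on $Q\times\pp^1$. Shrink $Q$ so that $F$ is smooth and $\omega_Q$ has a generator $\eta$. Write $\sigma=\phi\cdot(\eta\wedge dt/t)^{\otimes\ell}$, with $\phi$ homogeneous of degree $\ell\delta$. The formula for log discrepancies of monomial valuations gives $a_{v_s}(S,\Delta_S)=c+v_s(\phi)/\ell$, and the lemma follows.
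\end{proof}

\section{The non-klt locus of a quasi-torsor}

In this section, we prove Theorem~\ref{thm:locus}. We begin with the points whose stabilizer is finite.

\begin{proposition}\label{prop:finite-stab}
Let $(X,\Delta)$ be klt (resp.\ lc) and let $Y\to X$ be a $G$-quasi-torsor. If $G_y$ is finite, then $(Y,\Delta_Y)$ is klt (resp.\ lc) at $y$.
\end{proposition}

\begin{proof}
Let $S$ be a slice at $y$ and $h\colon S\to X$ the induced morphism. Since $G_y$ is finite, $G\times S\to Y$ is \'etale. Its restriction over $P$ is the base change of $S\cap P\to U$ along $P\to U$. So $h$ is \'etale on the big open subset $S\cap P$, and $K_S+\Delta_S=h^*(K_X+\Delta)$. By~\eqref{eq:ram}, the pair $(S,\Delta_S)$ is klt (resp.\ lc).
\end{proof}

It remains to exclude tori. If a torus fixed a general point of $Z$, we could twist a valuation by it and obtain a non-klt center not contained in $Z$.

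\begin{proof}[Proof of Theorem~\ref{thm:locus}]
We treat the klt case. For the lc case, replace the inequalities $a_v\leq0$ by $a_v<0$. We may assume that $X$ is affine.

The component $Z$ is $G^\circ$-stable. By Rosenlicht's theorem and generic smoothness, there is a smooth $G^\circ$-stable dense open subset $Z^0\subset Z$ and a smooth morphism $q\colon Z^0\to Q$ whose fibers are the orbits. We may assume that $Z^0$ meets no other component of the non-klt locus. Let $z\in Z^0$. By Proposition~\ref{prop:finite-stab}, the group $G_z^\circ$ is non-trivial. Suppose that it is not unipotent. Then it contains a subgroup $T\simeq\gm$. Let $S$ be a $T$-stable slice at $z$.

The scheme $S\cap Z$ is smooth at $z$, and its tangent space meets $T_z(Gz)=\ker dq$ trivially. So $dq$ embeds $T_z(S\cap Z)$ equivariantly in a trivial $T$-module. Hence $T$ acts trivially on the component of $S\cap Z$ through $z$. After shrinking $S$ equivariantly, we may assume that:
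\begin{itemize}
\item the non-klt locus of $(S,\Delta_S)$ is non-empty and contained in $S^T$, and
\item a multiple of $K_S+\Delta_S$ has a homogeneous generator, as in Lemma~\ref{lem:twist}.
\end{itemize}
Inverting the isomorphism $T\simeq\gm$ if necessary, we may assume that $\delta\leq0$.

We claim that $\oo(S)$ has non-zero elements of negative degree. Otherwise $S^T\to S\git T$ is an isomorphism. Then $\pi(S^T)=\pi(S)$ meets $U$, so $T$ has a fixed point on the torsor $P$. This is absurd.

An equivariant log resolution gives an invariant divisorial valuation $v$ centered on $S$ with $a_v(S,\Delta_S)\leq0$. Let $f_1,\dots,f_m$ be non-zero homogeneous generators of $\oo(S)$, and set
\[
s:=\min\left\{\frac{v(f_i)}{-\deg f_i}\ \middle|\ \deg f_i<0\right\}\geq0.
\]
Then $v_s$ is non-negative on $\oo(S)$, and $v_s(f_i)=0$ for some $f_i$ of negative degree. This function vanishes on $S^T$, so the center of $v_s$ is not contained in $S^T$. The center of $v$ lies over $X\setminus U$, so $v$ is positive on some non-zero element of $\oo(X)$. Such an element is $T$-invariant, hence $v_s$ is non-trivial. By Lemma~\ref{lem:twist}, we have $a_{v_s}(S,\Delta_S)\leq0$. Thus the non-klt locus is not contained in $S^T$, a contradiction.

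Finally, a unipotent subgroup of a reductive group $G$ has dimension at most $\dim G-\dim B$. Therefore $\dim Z\geq\dim Gz\geq\dim B$.
\end{proof}

\begin{corollary}\label{cor:torus}
Let $Y\to X$ be a $G$-quasi-torsor, where $G^\circ$ is a torus. If $(X,\Delta)$ is klt (resp.\ lc), then so is $(Y,\Delta_Y)$.
\end{corollary}

\section{Purity and base change}

In this section, we prove Theorems~\ref{thm:basechange} and~\ref{thm:class}. Both rely on the following description of the fibers of the expected dimension.

\begin{proposition}\label{prop:purity}
Let $\pi\colon Y\to X$ be a $G$-quasi-torsor. Assume that $\pi^{-1}(x)$ has an irreducible component of dimension at most $\dim G$. Then $\pi^{-1}(x)$ is a single orbit with finite stabilizers. If moreover $X$ is smooth at $x$, or these stabilizers are trivial, then $\pi$ is a torsor over a neighborhood of $x$.
\end{proposition}

\begin{proof}
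We may assume that $X$ is affine. Let $\iota\colon S\to Y$ be any morphism from a normal affine variety such that $h=\pi\circ\iota$ is quasi-finite and dominant. Then $\iota$ trivializes the pull-back of $P$ to the big open subset $h^{-1}(U)$. So the normalized pull-back of $Y$ is $G\times S$. In other words,
\begin{equation}\label{eq:normalization}
G\times S\to Y\times_XS,\qquad (g,s)\mapsto(g\iota(s),s),
\end{equation}
is the normalization morphism. In particular, it is finite and surjective.

Let $y$ be a general point of the given component. Choose $\dim G$ functions on $Y$ that have $y$ as an isolated common zero on $\pi^{-1}(x)$. An irreducible component through $y$ of their zero locus has dimension at least $\dim X$ and is quasi-finite over $X$ near $y$. After shrinking and normalizing it, we obtain $S$ as above with $x\in h(S)$. By~\eqref{eq:normalization}, the orbit map $G\to\pi^{-1}(x)$ is finite and surjective. This proves the first claim.

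Now let $S$ be a slice at $y$. The point $y$ is isolated in $S\cap Gy$, so we may assume that $h\colon S\to X$ is quasi-finite. It suffices to show that $h$ is \'etale at $y$. Indeed, after shrinking $S$, the scheme $Y\times_XS$ is then normal, and~\eqref{eq:normalization} is an isomorphism.

As in Proposition~\ref{prop:finite-stab}, the morphism $h$ is \'etale in codimension one. If $X$ is smooth at $x$, we conclude by purity of the branch locus. Assume instead that $G_y$ is trivial. Let $S^h\to X^h$ be the finite morphism between the Henselizations at $y$ and $x$. The morphism $G\times S^h\to Y\times_XX^h$ is \'etale, and it is finite by~\eqref{eq:normalization}. Its degree is a locally constant invariant function, so it descends to $X^h$ and is constant. There is just one point over $y$, so the morphism is an isomorphism. Taking invariants gives $S^h\simeq X^h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:basechange}]
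The variety $X_d$ is smooth, so (1) and (2) exclude each other. Assume that (1) fails, and let $F$ be an irreducible component of the fiber over $x$. By Proposition~\ref{prop:purity}, we have $\dim F>\dim G$. So $F$ has codimension at most $n-1$ in $Y$. The divisor $K_Y$ is Cartier, and we choose $E$ with center $F$ as in Lemma~\ref{lem:codim}. Let $D$ be the divisor of $z_1\cdots z_n$ on $Y$. Each $z_i$ lies in $I_F$, so for $d>n$ we obtain
\[
a_E\left(Y,\left(1-\tfrac1d\right)D\right)\leq\left(n-1-n\left(1-\tfrac1d\right)\right)\ord_E(I_F)=\left(\tfrac nd-1\right)\ord_E(I_F)<0.
\]
Let $\rho\colon Y_d\to Y$ be the normalized pull-back to $X_d$. We have $K_{Y_d}=\rho^*(K_Y+(1-\frac1d)D)$, because over $P$ the morphism $\rho$ is a smooth base change of $X_d\to X$. By Lemma~\ref{lem:finite}, the scheme $Y_d$ is not lc at any point of $\rho^{-1}(F)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
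Assume (3), and choose $\Delta$ such that $(X,\Delta)$ is klt. If $G^\circ$ is a torus, then $(Y,\Delta_Y)$ is klt by Corollary~\ref{cor:torus}. If $\dim X\leq2$, then the fibers over $X\setminus U$ have dimension at most $\dim Y-2\leq\dim G$. So all stabilizers are finite by Proposition~\ref{prop:purity}, and $(Y,\Delta_Y)$ is klt by Proposition~\ref{prop:finite-stab}. Thus (3) implies (1), and clearly (1) implies (2).

It remains to prove the last assertion. Assume that $n:=\dim X\geq3$ and that $G^\circ$ is not a torus. Let $z_0,\dots,z_n$ be coordinates on $\pp^n$ and $o=[1:0:\dots:0]$.

\medskip
\noindent\textit{Step 1:} We treat the groups $\SL_2$ and $\ga$ over $\pp^n$.
\medskip

For a $2\times3$ matrix $A$, let $m(A)$ be the cross product of its rows. In the total spaces of $\oo(2)^{\oplus6}$ and $\oo(4)^{\oplus2}$, consider
\[
Y_1=\{m(A)=(z_1^4,z_2^4,z_3^4)\}\qquad\text{and}\qquad Y_2=\{z_1^4u+z_2^4v=z_3^8\}.
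\]
The group $\SL_2$ acts on $Y_1$ by left multiplication. The group $\ga$ acts on $Y_2$ by $c\cdot(u,v)=(u+cz_2^4,v-cz_1^4)$. The scheme $Y_1$ is a torsor outside $\{z_1=z_2=z_3=0\}$, and the preimage of this set has dimension $n+1$. The scheme $Y_2$ is a torsor outside $\{z_1=z_2=0\}$, and the preimage of this set has dimension $n-1$. So $Y_1$ and $Y_2$ are local complete intersections of dimensions $n+3$ and $n+1$, and they are smooth in codimension one. Hence they are normal, and they are quasi-torsors.

In the same way, $m\colon\Mat_{2\times3}\to\af^3$ and $\{z_1u+z_2v=z_3^2\}\to\af^3$ are quasi-torsors. They have fixed points over the origin, so they are not torsors there. Over the chart $z_0=1$, we obtain $Y_1$ and $Y_2$ from them by adjoining fourth roots of the three coordinates and taking the product with $\af^{n-3}$. By Theorem~\ref{thm:basechange}, the varieties $Y_1$ and $Y_2$ are not lc at any point of their non-empty fibers over $o$. By Lemmas~\ref{lem:operations}.(1) and~\ref{lem:finite}, the same is true of the $\PGL_2$-quasi-torsor $Y_1/\{\pm1\}$.

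\medskip
\noindent\textit{Step 2:} We pass to the group $G$ and the base $X$.
\medskip

If $G^\circ$ is not solvable, then it contains a subgroup $H$ isomorphic to $\SL_2$ or $\PGL_2$, and $G/H$ is affine since $H$ is reductive. If $G^\circ$ is solvable, then it contains $H\simeq\ga$, and $G/H$ is affine since all homogeneous spaces of a connected solvable group are affine. By Step 1 and Lemma~\ref{lem:operations}.(3), there is a $G$-quasi-torsor over $\pp^n$ whose fiber over $o$ is non-empty and contained in its non-lc locus.

Let $\overline X$ be a normal projective compactification of $X$. Choose a finite surjective morphism $\overline X\to\pp^n$ sending $x$ to $o$. By Lemma~\ref{lem:finite}.(2), the normalized pull-back to $\overline X$ is not of lc type at any point over $x$. Its restriction to $X$ is the desired quasi-torsor.
\end{proof}

\section{Covers with a fixed point}

In this section, we prove Theorem~\ref{thm:fixed}. Inducing from a proper subgroup never yields a fixed point, so we need a different construction. We use the Cox ring of a variety of configurations of flags. This variety is spherical, and the treatment of its Cox ring is modeled on Brion's work on wonderful varieties~\cite{Bri07}. Closely related polynomial rings of invariants appear in~\cite{Pan10}.

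\begin{proposition}\label{prop:cox}
Let $G$ be a simply connected semisimple group of rank $r\geq1$. Let $\Gamma$ be the finite group of automorphisms of $G$ preserving a pinning. There is a conical $G$-quasi-torsor $Y\to\af^{3r}$ such that:
\begin{enumerate}
\item $Y$ is not lc at its vertex,
\item the action extends to a graded action of $G\rtimes\Gamma$, and $\Gamma$ permutes the coordinates of $\af^{3r}$, and
\item the standard action of $\gm^{3r}$ lifts to a graded action on $Y$ commuting with $G$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $B$, $B^-$, and $T=B\cap B^-$ be given by the pinning. Let $\alpha_i$ be the simple roots and $s_i$ the simple reflections. Let $P_i\supset B$ be the minimal parabolic subgroups, and write $U_\alpha$ for the root subgroups. We identify $G/B$ with the variety of Borel subgroups.

\medskip
\noindent\textit{Step 1:} We construct a compactification $V$ of $G/Z(G)$.
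\medskip

For $b\in G/B$, let $L_i(b)\simeq\pp^1$ be the fiber of $G/B\to G/P_i$ through $b$. Set
\[
V:=\{(b_0,b,b_1,\dots,b_r)\in(G/B)^{r+2}\mid b_i\in L_i(b)\text{ for }1\leq i\leq r\}.
\]
This is a $(\pp^1)^r$-bundle over $(G/B)^2$. It is smooth and projective of dimension $\dim G$, and $\Pic(V)$ is free of rank $3r$.

The pair $(B^-,B)$ has an open orbit in $(G/B)^2$, with stabilizer $T$. The torus $T$ acts on $L_i(B)$ through $\alpha_i$, with fixed points $B$ and $s_iB$. So $G$ has an open orbit $O\simeq G/Z(G)$ in $V$. Its complement consists of $3r$ prime divisors, which we call \emph{boundary divisors}. For each $i$, they are the closures of the $G$-saturations of the sets
\begin{gather*}
\{b_0=B^-,\ b=B,\ b_i=B\},\qquad\{b_0=B^-,\ b=B,\ b_i=s_iB\},\\
\text{and}\qquad\{b_0=B^-,\ b=s_iB\}.
\end{gather*}
Each of these sets has a dense $T$-orbit, so each boundary divisor has a dense $G$-orbit. The pinning provides non-trivial elements $u_i\in U_{-\alpha_i}$ that are permuted by $\Gamma$. Hence $v_0=(B^-,B,u_1B,\dots,u_rB)\in O$ is fixed by $\Gamma$.

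\medskip
\noindent\textit{Step 2:} We study the Cox ring of $V$ and its invariants.
\medskip

A line bundle with a trivialization at $v_0$ has no non-trivial automorphisms. Using such line bundles, we obtain a canonical ring
\[
R=\bigoplus_{L\in\Pic(V)}H^0(V,L)
\]
on which $\Gamma$ acts. Every line bundle has a unique $G$-linearization, so $G\rtimes\Gamma$ acts on $R$.

Let $G\times G$ act on $V$, the first factor moving $b_0$ and the second moving the other entries. This action also lifts to $R$. The Borel subgroup $B\times B^-$ has an open orbit, so it stabilizes only finitely many prime divisors. Each homogeneous highest weight vector in $R$ is a monomial in their canonical sections, up to a scalar. Thus $R$ is generated by the sections of the corresponding finitely many line bundles.

The variety $Y_1=\Spec R$ is normal. It contains, as a big open subset, the universal torsor $\widehat V\to V$ under $\mathbb T=\operatorname{Hom}(\Pic(V),\gm)$; see~\cite[Sections 1.5 and 1.6]{ADHL15}. The degree with respect to a $\Gamma$-invariant ample class defines a non-negative grading on $R$ with $R_0=\kk$.

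For a boundary divisor $D$, let $z_D\in R$ be the section with divisor $D$ and value $1$ at $v_0$. These sections are $G$-invariant, and $\Gamma$ permutes them. A homogeneous invariant has a $G$-stable divisor, so it is a multiple of a monomial in the $z_D$. Distinct monomials have distinct classes in $\Pic(V)$, because all units on $O$ are constant. Hence $R^G$ is the polynomial ring in the $z_D$. The quotient morphism $\pi\colon Y_1\to\af^{3r}$ is equivariant with respect to an isogeny $\chi\colon\mathbb T\to\gm^{3r}$.

\medskip
\noindent\textit{Step 3:} We show that $\pi$ is a $G$-quasi-torsor.
\medskip

Let $P\subset\widehat V$ be the preimage of the union of $O$ and the dense orbits of the boundary divisors. It is a big open subset of $Y_1$ consisting of $3r+1$ orbits of $G\times\mathbb T$. Let $U\subset\af^{3r}$ be the set where at most one coordinate vanishes.

We claim that $G$ acts freely on $P$. It suffices to consider points with $b_0=B^-$ and $b\in\{B,s_1B,\dots,s_rB\}$. The stabilizer of such a point acts trivially on the fiber of every line bundle, in particular of those pulled back from the factor $b_0$. So it lies in the unipotent radical $U^-$ of $B^-$. If $b=B$, it lies in $U^-\cap B=1$. If $b=s_iB$, it lies in $U_{-\alpha_i}$. This group acts freely on $L_i(b)\setminus\{b\}$, which contains $b_i$. The claim follows.

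By equivariance, each of the $3r+1$ orbits maps smoothly onto the corresponding torus orbit in $U$. The divisors $\{z_D=0\}$ are reduced, so $P\to U$ is smooth and surjective. The connected components of its fibers are free $G$-orbits. We show that the fibers are connected.

The preimage of $O$ in $\widehat V$ is affine, and it is big in the affine variety $\pi^{-1}(\gm^{3r})$. So the two agree. A fiber of $\pi$ contains only one closed orbit, hence the fibers over $\gm^{3r}$ are single orbits. Let $\hat v_0\in\widehat V$ lie over $v_0$ and let $\tau\in\ker\chi$. Then $\tau\hat v_0=g\hat v_0$ for some $g\in G_{v_0}=Z(G)$. The central element $(g^{-1},\tau)$ of $G\times\mathbb T$ fixes a point of the dense orbit, so it acts trivially on $Y_1$. Thus $\ker\chi$ preserves every $G$-orbit.

Now let $p\in U$ lie on a coordinate hyperplane. The fiber $P_p$ is homogeneous under $G\times\mathbb T_p$. The stabilizer of $p$ in $\gm^{3r}$ is connected, so $\mathbb T_p=\mathbb T_p^\circ\cdot\ker\chi$. Both factors preserve the connected components of $P_p$, so $P_p$ is connected.

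It follows that $P\to U$ is a $G$-torsor. For an affine open subset $U'\subset U$, the variety $P|_{U'}$ is affine and big in $\pi^{-1}(U')$. Therefore $P=\pi^{-1}(U)$.

\medskip
\noindent\textit{Step 4:} We extract roots.
\medskip

Let $d>3r$ be a multiple of $|\ker\chi|$. Let $Y$ be the normalized pull-back of $Y_1$ along the coordinatewise $d$-th power map of $\af^{3r}$. The $d$-th power map of $\gm^{3r}$ factors through $\chi$. So $\gm^{3r}$ acts on the fiber product, lifting the standard action on the new base. The group $G\rtimes\Gamma$ acts as well, and the grading extends after we multiply it by $d$. All of these structures lift to the normalization. The graded domain $\oo(Y)$ is finite over $R$, so $Y$ is conical. Since $G$ fixes the vertex of $Y_1$, the morphism $\pi$ is not a torsor near the origin. Theorem~\ref{thm:basechange} gives (1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
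Let $\widetilde G$ be the simply connected cover of the derived group of $G^\circ$, and let $r\geq1$ be its rank. Let $\widetilde Y\to\af^{3r}$ be given by Proposition~\ref{prop:cox}. In each case below, we construct $Y$ so that there is a quasi-torsor $\widetilde Y\times\af^k\to Y$ under a group whose identity component is a torus. We give the coordinates of $\af^k$ degree one. All actions preserve the grading, so $Y$ is conical. By Corollary~\ref{cor:torus}, it is not of lc type at the vertex.

If $G=\widetilde G/K$ is connected and semisimple, take $Y=\widetilde Y/K$. This proves (2).

If $G$ is connected, write $G=(\widetilde G\times C)/K$, where $C$ is a torus of dimension $c$ and $K$ is finite. Set $n=3r+c$. Let $X$ be the affine toric threefold whose cone is spanned by
\[
\left(j,\tfrac{j(j-1)}{2},1\right),\qquad 0\leq j\leq n-1.
\]
It is Gorenstein, hence klt. These $n$ vectors span extremal rays and generate $\zz^3$. So the Cox construction $\af^n\to X$ is a quasi-torsor under a subtorus $T'\leqslant\gm^n$ of dimension $n-3\geq c$; see~\cite[Chapter 5]{CLS11}. Choose a splitting $T'\simeq C\times T''$. By Lemma~\ref{lem:operations}.(4), the morphism $\widetilde Y\times\af^c\to X$ is a quasi-torsor under $\widetilde G\times C\times T''$. We let $Y$ be its quotient by $K\times T''$ and apply Lemma~\ref{lem:operations}.(1). This proves (1).

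In general, let $N\leqslant G$ be the subgroup of elements whose conjugation action preserves the pinning of $\widetilde G$. Then $N\cap G^\circ=Z(G^\circ)$, so $N$ is reductive. Since the derived group of $G^\circ$ acts transitively on pinnings, the homomorphism $\widetilde G\rtimes N\to G$ is surjective. Its kernel $K$ is finite. Embed $N$ in $\GL_m$, and let $\GL_m$ act on
\[
W=\Mat_{m\times(m+1)}\times\Mat_{(m+1)\times m}
\]
by $g\cdot(A,A')=(gA,A'g^{-1})$. The pairs of matrices of rank $m$ form a big open subset. Their orbits are free, and they are closed because they are fibers of $(A,A')\mapsto A'A$. Let $N$ act on $\widetilde Y$ and $\af^{3r}$ through $\Gamma$. By Lemma~\ref{lem:criterion},
\[
\af^{3r}\times W\to X:=(\af^{3r}\times W)\git N
\]
is an $N$-quasi-torsor. The variety $X$ is of klt type, since it is a reductive quotient of a smooth affine variety~\cite{BGLM24}. By Lemma~\ref{lem:operations}, the variety $Y=(\widetilde Y\times W)/K$ is a $G$-quasi-torsor over $X$.
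\end{proof}

\section{Small non-klt loci}

In this section, we prove Theorem~\ref{thm:sharp}. The example is a general invariant hypersurface of a carefully chosen degree in a representation. Until the last paragraph of the section, $G$ is simply connected and semisimple of rank $r\geq1$.

Fix $T\subset B$. Let $\varpi_1,\dots,\varpi_r$ be the fundamental weights, so that $2\rho=2\sum\varpi_i$ is the sum of the positive roots. Let $\lambda_0$ be the sum of the positive coroots, and set $\delta=\langle2\rho,\lambda_0\rangle>0$. Fix an integer $d\geq2\dim G+6$ coprime to $|Z(G)|$. For $1\leq i\leq r$, let $W_i$ be the simple module of highest weight $d\varpi_i$. We let $\gm$ act on $W_i$ with weight $e_i=\langle d\varpi_i,\lambda_0\rangle>0$.

Choose an integer $q>\sum e_i\dim W_i$ that is divisible by the degrees of a set of homogeneous generators of $\oo(W_1\oplus\dots\oplus W_r)^G$. Let $W_0$ be the trivial $G$-module of dimension $q+\delta-\sum e_i\dim W_i$, on which $\gm$ acts with weight one. Set
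\[
W=W_0\oplus W_1\oplus\dots\oplus W_r,
\]
and denote the action of $\gm$ by $\ast$. Choose a basis of weight vectors in each summand. Let $w_1,\dots,w_N$ be the resulting coordinates, and let $(\mu_j,\epsilon_j)$ be the weight of the $j$-th basis vector under $T\times\gm$. Then
\begin{equation}\label{eq:weights}
\sum_j\mu_j=0\qquad\text{and}\qquad\sum_j\epsilon_j=q+\delta.
\end{equation}

Let $\mathfrak b\subset\oo(W)$ be the ideal generated by the $G$-invariants of degree $q$. Its zero set is the null cone. Let $W^+$ be the sum of the highest weight lines of $W_1,\dots,W_r$, and set $Z=G\cdot W^+$. The morphism $G\times^BW^+\to W$ is proper and generically injective. So $Z$ is closed of dimension $\dim G/B+r=\dim B$.

\begin{lemma}\label{lem:large}
Outside a closed subset of codimension at least three, the points of $W$ have closed orbit and trivial stabilizer.
\end{lemma}

\begin{proof}
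Suppose that $w$ fails one of the two conditions. By the Hilbert--Mumford criterion, a translate of $w$ lies in one of the following subspaces:
\begin{itemize}
\item the sum of the weight spaces with $\langle\mu,\lambda\rangle\geq0$, for an antidominant cocharacter $\lambda\neq0$, or
\item the fixed space of an element $t\in T\setminus\{1\}$.
\end{itemize}
There are finitely many such subspaces. It suffices to show that each has codimension at least $d/2\geq\dim G+3$.

In the first case, choose $i$ with $\langle\varpi_i,\lambda\rangle<0$. Since $2\varpi_i-\alpha_i$ is dominant, the weights $d\varpi_i-j\alpha_i=(d-2j)\varpi_i+j(2\varpi_i-\alpha_i)$ with $0\leq j<d/2$ are negative on $\lambda$. In the second case, suppose that $\alpha_i(t)\neq1$ for some $i$. Then no two consecutive weights of the string $d\varpi_i-j\alpha_i$, with $0\leq j\leq d$, are trivial on $t$. Otherwise $t$ is central, and it acts on some $W_i$ by a non-trivial scalar because $d$ is coprime to $|Z(G)|$.
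\end{proof}

The first half of the next proof combines the Cartan decomposition with the usual semistable reduction argument of invariant theory (cf.~\cite[Lemma 5.3]{Mum77}).

\begin{lemma}\label{lem:threshold}
Let $v$ be a divisorial valuation centered on $W$ with $v(\mathfrak b)>0$. Then $a_v(W)\geq v(\mathfrak b)$, and equality implies that the center of $v$ lies in $Z$. Equality holds for some such $v$ with center $Z$.
\end{lemma}

\begin{proof}
\textit{Step 1:} We put the generic point of $W$ in a normal form.

Extend $v$ to a finite extension $L$ of $\kk(W)$, with valuation ring $A$ and uniformizer $t$. We enlarge $L$ as needed, and we always rescale $v$ so that $v(t)=1$. We may assume that $s=v(\mathfrak b)/q$ is an integer. Let $w\in W(A)$ be the tautological point and $w'=t^{-s}\ast w\in W(L)$. The ring $\oo(W)^G$ has generators each of which has a power of degree $q$. So every invariant takes a value in $A$ at $w'$.

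The orbit of $w'$ is closed in $W_L$ by Lemma~\ref{lem:large}. Let $C$ be its closure in $W_A$, which is flat over $A$. By linear reductivity, $\oo(C)^G$ is the image of $A\otimes\oo(W)^G$, that is, $A$. The Reynolds operator splits $A\to\oo(C)$, so $C$ is faithfully flat over $A$. Thus $C$ has an $A$-point after enlarging $L$. Enlarging $L$ once more, we get $w'\in G(L)\cdot W(A)$.

The Cartan decomposition says that $G(L)$ is the union of the double cosets $G(A)\lambda(t)^{-1}G(A)$ with $\lambda$ dominant~\cite[Chapter 8]{Ste16}. Hence $w=\kappa u$, where $\kappa\in G(A)$ and $u\in W(A)\cap\left(t^s\ast\lambda(t)^{-1}W(A)\right)$ for some dominant $\lambda$. The coordinates of $u$ satisfy
\[
v(u_j)\geq b_j:=\max\{0,\ s\epsilon_j-\langle\mu_j,\lambda\rangle\}.
\]

\medskip
\noindent\textit{Step 2:} We estimate the log discrepancy.

Let $\Omega=\Omega^1_{A/\kk}+A\,dt/t$, a free $A$-module of rank $N$. By~\eqref{eq:ram}, the number $a_v(W)$ is the order of $dw_1\wedge\dots\wedge dw_N$ in $\bigwedge^N\Omega$. We have
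\[
\kappa^{-1}dw=du+\theta\cdot u,\qquad\text{where }\theta=\kappa^{-1}d\kappa\in\mathfrak g\otimes\Omega^1_{A/\kk},
\]
and $\kappa$ has determinant one on $W$. Consider the $j$-th coordinate of the right-hand side. The terms coming from $du$ and from the Cartan component of $\theta$ lie in $t^{b_j}\Omega$. The root component $\theta_\alpha$ is multiplied by a linear combination of coordinates $u_l$ with $(\mu_l,\epsilon_l)=(\mu_j-\alpha,\epsilon_j)$. For these, $b_l\geq b_j+\min\{0,\langle\alpha,\lambda\rangle\}$. So the $j$-th coordinate lies in
\[
t^{b_j}\Big(\Omega+\sum_{\alpha>0}A\,t^{-\langle\alpha,\lambda\rangle}\theta_{-\alpha}\Big).
\]
Each one-form $\theta_{-\alpha}$ occurs at most once in a non-zero wedge product. We conclude that
\[
a_v(W)\geq\sum_jb_j-\langle2\rho,\lambda\rangle.
\]

Set $x_i=\langle\varpi_i,\lambda-s\lambda_0\rangle$, so that $\langle2\rho,\lambda\rangle=s\delta+2\sum x_i$. We have $b_j\geq s\epsilon_j-\langle\mu_j,\lambda\rangle$ for all $j$. For the highest weight coordinate of $W_i$, the difference is $\max\{0,dx_i\}$. Using~\eqref{eq:weights}, we obtain
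\[
a_v(W)\geq sq+\sum_{i=1}^r\big(\max\{0,dx_i\}-2x_i\big)\geq sq=v(\mathfrak b).
\]
Since $d>2$, equality forces $\lambda=s\lambda_0$. In that case $b_j>0$ for all coordinates except those of $W^+$. So the reduction of $u$ modulo $t$ lies in $W^+$, and the center of $v$ lies in $Z$.

\medskip
\noindent\textit{Step 3:} We construct a valuation attaining equality.

Define a second grading on $W$ by giving the $j$-th basis vector the degree $\epsilon_j-\langle\mu_j,\lambda_0\rangle\geq0$. Its degree zero part is $W^+$, and the degrees add up to $q+\delta$. Let $w^+\in W^+$ have all $r$ components non-zero. Let $U^-$ be the unipotent radical of the opposite Borel subgroup. The map $\operatorname{Lie}(U^-)\to W$ given by $\xi\mapsto\xi w^+$ is injective, and it sends the root space of $-\alpha$ to degree $\langle\alpha,\lambda_0\rangle>0$. Let $M$ be a graded complement of its image. Then $M\supset W^+$, the degrees of $M$ add up to $q$, and $U^-\times M\to W$ is \'etale at $(1,w^+)$.

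Consider the monomial valuation on $U^-\times M$ given by the grading of $M$. It has center $U^-\times W^+$ and log discrepancy $q$. A non-zero invariant of degree $q$ pulls back to a function on $M$ that is homogeneous of degree $q$ for the second grading. So the restriction $v$ of this valuation to $\kk(W)$ has center $Z$ and satisfies $a_v(W)=q=v(\mathfrak b)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $F$ be a general invariant of degree $q$. Set $Y=\{F=0\}\subset W$ and $X=Y\git G$. By Bertini's theorem, $Y$ is smooth outside the null cone, which has codimension at least three in $W$. So $Y$ is normal. It is connected because it is a cone. By Lemmas~\ref{lem:large} and~\ref{lem:criterion}, the morphism $Y\to X$ is a conical $G$-quasi-torsor.

Take a log resolution of $\mathfrak b$ that is an isomorphism outside the null cone. Since $F$ is general, this is a log resolution of $(W,Y)$, and $\ord_E(F)=\ord_E(\mathfrak b)$ for all of its exceptional divisors $E$. By Lemma~\ref{lem:threshold}, the pair $(W,Y)$ is plt outside $Z$. The same lemma gives an exceptional divisor with center $Z$ and non-positive log discrepancy for $(W,Y)$. By inversion of adjunction~\cite[Theorem 5.50]{KM98}, the variety $Y$ is klt at a point if and only if $(W,Y)$ is plt near it. Hence the non-klt locus of $Y$ is $Z$.

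We now show that $X$ is klt. The residue of $dw_1\wedge\dots\wedge dw_N/F$ is a $G$-invariant generator of $\omega_Y$. It has degree $\delta$ by~\eqref{eq:weights}. Its contraction with a basis of $\mathfrak g$ descends along $P\to U$ to a generator of $\omega_X$ of degree $\delta$. In particular, $K_X\sim0$. Outside its vertex $x$, the variety $X$ is locally a reductive quotient of a smooth affine variety. So it is klt there by~\cite{BGLM24}.

Let $v$ be a $\gm$-invariant divisorial valuation with center $x$. Let $s>0$ be the minimum of $v(f)/\deg f$ over a finite set of homogeneous generators of $\oo(X)$. The twist $v_{-s}$ is centered on $X$, but not at $x$. So $a_{v_{-s}}(X)\geq0$, and Lemma~\ref{lem:twist} gives $a_v(X)\geq s\delta>0$. Applying this to the divisors of an equivariant log resolution, we see that $X$ is klt.

Finally, let $G$ be any reductive group such that $G^\circ$ is not a torus. Write the derived group of $G^\circ$ as $H=\widetilde G/K$ with $\widetilde G$ simply connected, and construct $Y\to X$ for $\widetilde G$. By Lemmas~\ref{lem:operations} and~\ref{lem:finite}, the $G$-quasi-torsor $G\times^H(Y/K)\to X$ has non-klt locus $G\times^H(Z/K)$. Its dimension is $\dim G-\dim H+\dim Z$, which is the dimension of a Borel subgroup of $G$.
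\end{proof}

\section{Examples and Questions}

We close with examples and remarks that delimit the theorems, and with one open problem.

\begin{example}\label{ex:basic}
Let $Y_0$ be the sixfold~\eqref{eq:basic}. On the open set $u_1\neq0$, two of the three equations determine $v_2$ and $v_3$. The remaining one becomes
\[
u_1z_1^4+u_2z_2^4+u_3z_3^4=0.
\]
Along $z=0$, this is generically a family of cones over smooth plane quartics. Blowing up $z=0$ extracts a divisor of log discrepancy $3-4=-1$. Its center contains the origin, which is fixed by $\SL_2$. So $Y_0$ fails to be log canonical already in codimension two.
\end{example}

\begin{example}\label{ex:isolated}
We construct an $\SL_2$-quasi-torsor $Y\to X$ such that $X$ is toric and $Y$ has an isolated singularity that is not of lc type. With $m(A)$ as in the proof of Theorem~\ref{thm:class}, set
\[
Y'=\{(A,z,M)\in\Mat_{2\times3}\times\af^3\times\Mat_{3\times3}\mid m(A)=(z_1^4,z_2^4,z_3^4)\cdot M\}.
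\]
The right-hand side of the equation vanishes on a subset of dimension $9$ in $\af^{12}$, whose preimage has dimension $13$. Elsewhere $Y'\to\af^{12}$ is a torsor. So $Y'$ is a normal complete intersection of dimension $15$ and an $\SL_2$-quasi-torsor. It is smooth where $z\neq0$. Define the isogeny $h\mapsto\wedge^2h$ of $\GL_3$ by $m(Ah)=m(A)\cdot\wedge^2h$. The morphism
\[
\GL_3\times Y_0\to Y',\qquad(h,A,z)\mapsto(Ah,z,\wedge^2h),
\]
is \'etale. By Example~\ref{ex:basic}, the variety $Y'$ has non-lc points with $z=0$.

Let $\gm$ act on $A$, $z$, and $M$ with weights $-1$, $1$, and $-6$. Set $Y=Y'\git\gm$ and $X=\af^{12}\git\gm$. The points of $Y'$ with $z\neq0$ and $(A,M)\neq0$ form a smooth big open subset with closed free orbits. All other points map to a single point $y\in Y$. So $Y\setminus\{y\}$ is smooth. By Lemma~\ref{lem:criterion}, both $Y'\to Y$ and $\af^{12}\to X$ are $\gm$-quasi-torsors. By Lemma~\ref{lem:operations}, the morphism $Y\to X$ is an $\SL_2$-quasi-torsor. Corollary~\ref{cor:torus} shows that $Y$ is not of lc type at $y$. Thus, the consequence of Theorem~\ref{thm:locus} for isolated singularities needs $K_X$ to be $\qq$-Cartier.
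\end{example}

The unipotent examples in Theorem~\ref{thm:class} satisfy $(\pi_*\oo_Y)^G=\oo_X$, but $\pi$ is not surjective. This cannot be avoided.

\begin{proposition}
Let $X$ be of klt type and let $G$ be unipotent. Then every surjective $G$-quasi-torsor $\pi\colon Y\to X$ is a torsor.
\end{proposition}

\begin{proof}
We may assume that $X$ is affine. Let $U$ be the largest open subset over which $\pi$ is a torsor. The group $G$ has no non-trivial finite subgroups. By Proposition~\ref{prop:purity}, the fibers over $X\setminus U$ have dimension greater than $\dim G$. Their union has codimension at least two in $Y$, so $X\setminus U$ has codimension at least three. The variety $X$ has rational singularities~\cite[Theorem 5.22]{KM98}, hence it is Cohen--Macaulay, and $H^1(U,\oo_U)=0$. As $G$ is an iterated extension of copies of $\ga$, the torsor $P\to U$ is trivial. Therefore $Y\simeq G\times X$.
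\end{proof}

\begin{question}
Let $G$ be a connected semisimple group of rank $r\geq1$. What is the least $n$ such that $\af^n$ carries a $G$-quasi-torsor with a fixed point? Propositions~\ref{prop:purity} and~\ref{prop:cox} give $3\leq n\leq3r$, and we do not know whether $n=3$ for every $G$. By Theorem~\ref{thm:basechange}, any such quasi-torsor yields another one over $\af^n$ that is not log canonical at a fixed point.
\end{question}

\end{document}
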